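# Fluctuation-induced trimer superfluid on the square optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photoassociation fixes the ratio of the three-body repulsion $W$ to the trimer tunneling $J$ at $W/J=12$. At this ratio, mean-field and Monte Carlo work [arXiv:1412.6910] found a trimer superfluid on the square lattice only at low chemical potential. We prove that the same model has trimer off-diagonal long-range order at a high chemical potential, where mean-field theory gives an insulator with two atoms per site. We set the atom tunneling and the on-site two-body interaction to zero and take $\mu=4J+6V$, where $V$ is the nearest-neighbor repulsion. For $J/V\le7/8$, no site of the ground state holds one or two atoms. Combined with the recent proof of Néel order for the spin-1/2 Heisenberg model, this gives a trimer condensate without an atom condensate on an interval of $J/V$ starting at $3/4$. For $J/V\ge3$ the insulator is the exact ground state, so the condensate is induced by the repulsion. On the cubic lattice we prove trimer condensation at half filling for every $J/V\ge3/4$.

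## I. Introduction

In a trimer superfluid (TSF), groups of three atoms are phase coherent over long distances while single atoms are not. Zhang *et al.* [2] proposed to drive trimer tunneling by photoassociation, which ties the three-body repulsion to the tunneling through $W=12J$.

Zhang, Yang, Guo, Ding and Scott [1] added a nearest-neighbor repulsion $V$ and studied the model by mean-field (MF) and quantum Monte Carlo (QMC) methods. Their central finding is that the TSF survives at $W/J=12$ in two and three dimensions. On the square lattice they found it only at low chemical potential. Along $J/V=0.8$ it ends at $\mu/V=1.1$, and four insulators follow. A nonzero stiffness near $\mu/V=9$ was reported to vanish in the thermodynamic limit.

Rigorous results are available for simpler models. Reflection positivity [3] gives condensation of half-filled hard-core bosons [4]. Kubo and Kishi [5] included nearest-neighbor repulsion, but on the square lattice their proof of condensation needs it to be weak. Chadha *et al.* [6] recently proved Néel order at the Heisenberg point by a computer-assisted argument. Mishra and Senthilkumar [7] extended that conclusion to all translation-invariant energy-minimizing states.

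These theorems do not apply directly to trimers. A site with one or two atoms cannot exchange trimers, and it acts as a static impurity whose presence is decided by energy. With $V$ and $W$ both nonzero, such sites break the particle-hole symmetry that reflection positivity requires. At the parameters of interest on the square lattice, MF theory even predicts that they fill the lattice.

Here we show that quantum fluctuations expel them completely. The main step is a lower bound on the energy of an arbitrary impurity pattern by a bulk term and a surface term. Freericks, Lieb and Ueltschi [8] proved a bound of this form for free fermions; our proof for interacting bosons is different. We obtain a TSF at the parameters of Ref. [1], in a region that was assigned to insulators. We know of no earlier published proof of trimer condensation in this model.

Section II defines the model and its classical limit. Section III gives the order parameters and the energy bounds. Sections IV and V treat the square and cubic lattices, and Sec. VI concludes.

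## II. Model, classical limit

### A. Model

We use a periodic square or cubic lattice with even side $L\ge4$, $N$ sites and coordination number $z$. Without atom tunneling ($t=0$), the Hamiltonian of Ref. [1] is

$$
\begin{aligned}
H={}&-J\sum_{\langle ij\rangle}\big(a_i^{\dagger3}a_j^3+\text{h.c.}\big)+V\sum_{\langle ij\rangle}n_in_j\\
&+\sum_i\Big[\frac U2n_i(n_i-1)+\frac W6n_i(n_i-1)(n_i-2)-\mu n_i\Big],
\end{aligned}\tag{1}
$$

with $J>0$ and $V\ge0$. As in the phase diagrams of Ref. [1], $n_i\le3$. Unless stated otherwise,

$$
U=0,\qquad W=12J,\qquad \mu=\mu_0\equiv4J+\tfrac32zV .\tag{2}
$$

Each $n_i$ is conserved modulo 3. We call a site *mobile* if $n_i\in\{0,3\}$, a *singlon* if $n_i=1$, and a *doublon* if $n_i=2$. A *pattern* assigns one of these types to every site. The numbers of sites of the three types are $N_0$, $N_1$ and $N_2$.

A mobile site is a spin 1/2, with $a^3=\sqrt6\,S^-$. Put $w_i=(n_i-3/2)/3$. This equals $S_i^z$ on a mobile site, $-1/6$ on a singlon and $+1/6$ on a doublon. After rotating the odd sublattice by $\pi$ about the $z$ axis,

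$$
H=12J\,K-\tfrac98zVN,\qquad \Delta=\frac{3V}{4J},\tag{3}
$$

$$
K=\sum_{\langle ij\rangle\ \text{both mobile}}\big(S_i^xS_j^x+S_i^yS_j^y\big)+\Delta\sum_{\langle ij\rangle}w_iw_j-\tfrac13N_1-\tfrac23N_2 .\tag{4}
$$

We write $E$ for the lowest eigenvalue of $K$ in a given pattern.

In the all-mobile pattern, $K$ is the XXZ antiferromagnet. Its ground state is unique and has $\sum_iS_i^z=0$ [9], so its atom density is $\rho=3/2$. We denote its energy per site by $u_0$.

### B. Classical limit and product states

On the square lattice, the all-doublon insulator $(2,2)$ is an exact eigenstate with energy per site

$$
e_F=-\tfrac23+\tfrac{\Delta}{18}.\tag{5}
$$

The best product state minimizes every bond at once, so it has a two-sublattice form. Two mobile sublattices give $-\max(1,\Delta)/2$ per site. The remaining choices give $-\frac13-\frac\Delta6$, $-\frac16-\frac\Delta6$, $-\frac12-\frac\Delta{18}$ and $-\frac13+\frac\Delta{18}$. All of these exceed $e_F$ when $\Delta<6/5$. On the line (2), MF theory therefore predicts the insulator for every $J/V>5/8$.

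Singlons can be dealt with exactly.

**Lemma 1.** *Suppose that $E\ge E_*+\alpha N_0+\alpha'N_2$ for all patterns without singlons. Then every pattern satisfies*

$$
E\ge E_*+\alpha\big(N_0+\tfrac12N_1\big)+\alpha'\big(N_2+\tfrac12N_1\big).
$$

*Proof.* Fix $n_i$ at 0, 1 or 2 and omit the tunneling at site $i$. The resulting operator is affine in $n_i$. Hence its lowest eigenvalue at $n_i=1$ is at least the average of those at $n_i=0$ and $n_i=2$. The one at $n_i=0$ is a variational energy for the pattern in which $i$ is mobile. Induction on $N_1$ finishes the proof. ∎

## III. Methods and the measured quantities

### A. Order parameters

The trimer condensate and the checkerboard order are measured by

$$
P_t=\frac1{N^2}\sum_{i,j}\langle a_i^{\dagger3}a_j^3\rangle,\qquad
\frac{S(\mathbf Q)}N=\frac1{N^2}\sum_{i,j}(-1)^{i-j}\langle n_in_j\rangle .
$$

Here $\mathbf Q=(\pi,\dots,\pi)$, and $(-1)^{i-j}$ is $+1$ for sites on the same sublattice and $-1$ otherwise. In the XXZ ground state,

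$$
P_t=12\,m_x^2,\qquad \frac{S(\mathbf Q)}N=9\,m_z^2,\qquad
m_\alpha^2=\frac1{N^2}\sum_{i,j}(-1)^{i-j}\langle S_i^\alpha S_j^\alpha\rangle .\tag{6}
$$

In any fixed pattern, $\langle a_i^\dagger a_j\rangle=\langle a_i^{\dagger2}a_j^2\rangle=0$ for $i\ne j$, because these operators change the pattern.

### B. Lower bounds from reflections

Place a spin on every site. Give site $i$ the real *data* $D_i=(h_i;\,g_{ij},q_{ij})$, with one pair $(g_{ij},q_{ij})$ for each neighbor $j$. Let $\mathcal E[D]$ be the ground energy of

$$
\sum_{\langle ij\rangle}\Big[g_{ij}g_{ji}\big(S_i^xS_j^x+S_i^yS_j^y\big)+\Delta\big(g_{ij}S_i^z+q_{ij}\big)\big(g_{ji}S_j^z+q_{ji}\big)\Big]+\sum_ih_iS_i^z .\tag{7}
$$

Reflection in a plane between sites copies data to the mirror site and the mirror bonds, and reverses the signs of $h$ and $q$. Let $D^{(i)}$ be the configuration obtained by spreading $D_i$ over the lattice through repeated reflections. The next lemma is the chessboard estimate of Refs. [10] for these data.

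**Lemma 2.** $\ \mathcal E[D]\ge N^{-1}\sum_i\mathcal E[D^{(i)}]$.

*Proof.* Cut the torus into mirror halves and rotate the right half by $\pi$ about the $y$ axis. Then (7) takes the form

$$
A\otimes1+1\otimes A'-\sum_\nu C_\nu\otimes C'_\nu .
$$

The $C_\nu$ are the matrices $gS^x$, $igS^y$ and $\sqrt\Delta\,(gS^z+q)$ along the cut. The primed matrices are built in the same way from the right-hand data, with $h$ and $q$ reversed. All these matrices are real.

The Dyson series in the last term writes the partition function as $\int d\xi\,F(\xi)F'(\xi)$. Here $\xi$ runs over finite lists of indices $\nu$ and times. The real number $F(\xi)$ is the trace of $e^{-\beta A}$ with the listed insertions, and $F'(\xi)$ is its primed analogue. The Schwarz inequality and $\beta\to\infty$ give

$$
\mathcal E[D]\ge\tfrac12\big(\mathcal E[D^+]+\mathcal E[D^-]\big),
$$

where $D^\pm$ are obtained by reflecting one half onto the other.

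The quantity $\mathcal E[D]-N^{-1}\sum_i\mathcal E[D^{(i)}]$ obeys the same inequality. Minimize it over the finitely many configurations built from reflected copies of the given site data. Both reflections of a minimizer are again minimizers. Repeated reflections turn a minimizer into one of the $D^{(i)}$, where the quantity is zero. ∎

The second tool replaces a long strip by a short one. We use the transfer-operator form of the same argument; part (ii) is in the spirit of Ref. [11].

**Lemma 3.** *Consider a periodic XXZ chain or two-leg ladder of even length $L\ge4$, with $\Delta\ge0$, in a staggered field along $z$.*

*(i) Its ground energy per site is at least that of the same system of length 4.*

*(ii) Its ground energy is attained at $M=\sum_iS_i^z=0$.*

*Proof.* (i) Rotate the odd sublattice by $\pi$ about the $y$ axis. The Hamiltonian becomes $\sum_lA_l-\sum_{l,\nu}C_{\nu,l}C_{\nu,l+1}$, with the same real matrices on every rung $l$. For the chain, a rung is one site.

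The Dyson series gives $Z_L=\operatorname{Tr}T^L$. The kernel $T(\xi,\xi')$ is the trace over one rung with the insertions of both lists $\xi$ and $\xi'$. It is real and symmetric. It is square integrable because it grows at most exponentially with the lengths of the lists. Its eigenvalues $\lambda$ are therefore real, and

$$
Z_L=\sum\lambda^L\le\Big(\sum\lambda^4\Big)^{L/4}=Z_4^{L/4}.
$$

Now let $\beta\to\infty$.

(ii) Insert $e^{i\phi M}$ into the trace in the proof of Lemma 2. The two halves contribute complex conjugate factors, so $\operatorname{Tr}\,e^{-\beta K}e^{i\phi M}\ge0$ for all $\phi$. Its Fourier coefficients are the partition functions at fixed $M$. The coefficient at $M=0$ is thus the largest for every $\beta$. ∎

For the resulting small clusters we use Barta's inequality [12]. If a real symmetric matrix $G$ has nonpositive off-diagonal entries and $v$ is a positive vector, its lowest eigenvalue is at least $\min_\eta(Gv)_\eta/v_\eta$.

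### C. Upper bound with quantum fluctuations

We use a trial state made with commuting gates, of the type studied in Ref. [13].

**Lemma 4.** *For every angle $\theta$, and for $(J_1,J_2,J_3)$ any permutation of $(1,1,\Delta)$,*

$$
u_0\le-\frac z8\Big[J_3\cos^{2z-2}\theta+(J_1+J_2)\sin\theta\,\cos^{z-1}\theta\Big].\tag{8}
$$

*Proof.* Permute the spin axes and rotate the odd sublattice. In Pauli matrices, each bond then reads $-\frac14(J_1XX-J_2YY+J_3ZZ)$. Take the state

$$
\exp\Big(-\frac{i\theta}2\sum_{\langle ab\rangle}X_aY_b\Big)\,|{\uparrow\cdots\uparrow}\rangle,
$$

with $a$ even and $b$ odd. The gates commute. Each gate $X_aY_b$ that anticommutes with a Pauli product multiplies it by $\cos\theta+i\sin\theta\,X_aY_b$. Any term that flips a spin has zero expectation. This leaves

$$
\langle ZZ\rangle=\cos^{2z-2}\theta,\qquad \langle XX\rangle=-\langle YY\rangle=\sin\theta\cos^{z-1}\theta
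$$

on each bond, and there are $z/2$ bonds per site. ∎

## IV. TSF on the square lattice

**Theorem 1.** *Consider the square lattice with $t=U=0$, $W=12J$ and $\mu=4J+6V$.*

*(a) If $0<J/V\le7/8$, the ground state is unique and is the XXZ ground state. It has $\rho=3/2$ and contains no singlon or doublon. Any other pattern lies higher by at least $0.024\,J\,(N_2+N_1/2)$.*

*(b) There are $\epsilon>0$ and $L_0$ such that, for all even $L\ge L_0$,*

$$
P_t\ge0.009\quad\text{if}\quad \tfrac34\le J/V\le\tfrac34+\epsilon,
$$

$$
S(\mathbf Q)/N\ge0.006\quad\text{if}\quad \tfrac34-\epsilon\le J/V\le\tfrac34 .
$$

*(c) If $J/V\ge3$, the ground state is the insulator $(2,2)$.*

### A. Energy of an arbitrary pattern

Take a pattern without singlons. A mobile site with $k$ doublon neighbors loses $k$ bonds and feels a field $k\Delta/6$. Each doublon-doublon bond costs $\Delta/36$.

We put the spin part of (4) in the form (7), with $q=0$. Set $g_{ij}=1$ if both $i$ and $j$ are mobile, and $g_{ij}=0$ otherwise. Set $h_i=k\Delta/6$ on mobile sites. A doublon carries a decoupled spin with $h_i=0$. Because each missing bond is recorded in the data of its mobile end, Lemma 2 retains a surface energy.

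Reflecting the data of a mobile site produces the following systems, each in a staggered field $k\Delta/6$:

- for $k=0$, the full lattice;
- for $k=1$, decoupled two-leg ladders;
- for $k=2$, decoupled chains or plaquettes;
- for $k=3$, decoupled dimers;
- for $k=4$, isolated spins.

Let $u_k$ be the corresponding ground energy per site, taking the smaller of the two values for $k=2$. Let $j$ be the number of mobile neighbors of a doublon. Lemma 2 gives

$$
E\ge\sum_{\text{mobile}}u_k+\sum_{\text{doublons}}\Big[-\frac23+\frac{(4-j)\Delta}{72}\Big].\tag{9}
$$

**Lemma 5.** *For $0\le\Delta\le1$,*

$$
u_1\ge-0.4625-0.1675\,\Delta,\qquad u_2\ge-\tfrac9{16},\qquad u_3\ge-0.479,\qquad u_4\ge-\tfrac13 .
$$

*Proof.* Direct diagonalization gives $u_4=-\Delta/3$ and $u_3=-\Delta/8-\frac14\sqrt{1+\Delta^2}$.

For the other two cases we use Lemma 3 and undo the sublattice rotation of Sec. II, so that every hop has amplitude $-1/2$.

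For $k=2$ it suffices to treat one plaquette at $M=0$. The two Néel configurations have diagonal energies $-5\Delta/3$ and $-\Delta/3$. The other four have diagonal energy zero, and each is connected to both Néel configurations. Give the Néel configurations the weights $24/7$ and $24/23$, and the others weight 1. Barta's inequality bounds the energy below by $-9/4$.

For $k=1$ it suffices to treat the ladder of length 4, which is a cube, at $M=0$. Label its sites $A_1,\dots,A_4$ and $B_1,\dots,B_4$, with $A_l$ adjacent to $B_{l'}$ when $l\ne l'$. A configuration consists of the index sets $I$ and $I'$ of the up spins on the two sublattices, with $|I|+|I'|=4$.

The 70 configurations fall into nine classes, labeled by $p=|I'|$ and $r=|I\cap I'|$. The diagonal energy is $\Delta\,d$, where

$$
d=p(4-p)-r-3-\tfrac13(2-p).
$$

Let $v_{pr}$ be a weight that depends only on the class. Let $\Sigma$ be half the sum of the weights of the configurations reached by one hop. The table lists $\Sigma$ and one choice of weights for each of $\Delta=0$ and $\Delta=1$.

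| $pr$ | $d$ | $\Sigma$ | $v$ at $\Delta=0$ | $v$ at $\Delta=1$ | $\Sigma/v-d$ at $\Delta=1$ |
|---|---|---|---|---|---|
| 00 | $-11/3$ | $6v_{11}$ | 18 | 2980 | 5.0398 |
| 10 | $-1/3$ | $3v_{21}$ | 7 | 145 | 5.0092 |
| 11 | $-4/3$ | $\frac12v_{00}+\frac12v_{20}+2v_{21}+v_{22}$ | 11 | 682 | 5.0298 |
| 20 | $1$ | $v_{11}+v_{31}$ | 6 | 166 | 5.0241 |
| 21 | $0$ | $\frac12v_{10}+\frac12v_{30}+v_{11}+v_{31}$ | 8 | 226 | 5.0265 |
| 22 | $-1$ | $2v_{11}+2v_{31}$ | 12 | 496 | 5.0323 |
| 30 | $1/3$ | $3v_{21}$ | 7 | 127 | 5.0052 |
| 31 | $-2/3$ | $\frac12v_{40}+\frac12v_{20}+2v_{21}+v_{22}$ | 11 | 318 | 5.0173 |
| 40 | $-7/3$ | $6v_{31}$ | 18 | 705 | 5.0397 |

At $\Delta=0$, every row has $\Sigma/v\le11/3<3.7$. At $\Delta=1$, every row has $\Sigma/v-d<5.04$. The cube energy is concave in $\Delta$, so it is at least $-3.7(1-\Delta)-5.04\Delta$. Dividing by 8 gives the bound on $u_1$. ∎

### B. Absence of frozen sites for $J/V\le7/8$

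*Proof of Theorem 1(a).* The condition on $J/V$ is $\Delta\ge6/7$. We will find numbers $\bar e$ and $\tau$ such that

$$
u_0\le\bar e,\qquad u_k\ge\bar e+k\tau\quad(1\le k\le4),\tag{10}
$$

$$
c_j\equiv-\frac23+\frac{(4-j)\Delta}{72}-\bar e+j\tau\ge0.002\quad(0\le j\le4).\tag{11}
$$

These inequalities suffice. By (10), $u_k-u_0\ge k\tau$ for every $k$, including $k=0$. Also $\sum_{\text{mobile}}k=\sum_{\text{doublons}}j$, since both sums count mobile-doublon bonds. Subtracting $Nu_0$ from (9) therefore gives

$$
E-Nu_0\ge\sum_{\text{doublons}}c_j\ge0.002\,N_2 .
$$

Lemma 1 extends this to $E-Nu_0\ge0.002\,(N_2+N_1/2)$ for all patterns. Multiplying by $12J$ gives the claim.

Since $c_j$ is linear in $j$, only $c_0$ and $c_4$ need checking. In Lemma 4 we take $\sin\theta=7/25$ and $\cos\theta=24/25$, for which

$$
\tfrac12\cos^6\theta>0.39137,\qquad \tfrac12\sin\theta\cos^3\theta>0.12386 .
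$$

*Case $6/7\le\Delta\le1$.* Choose

$$
\bar e=-0.5152-0.1238\,\Delta,\qquad \tau=0.0527-0.0437\,\Delta .
$$

Lemma 4 with $J_3=1$ gives $u_0\le\bar e$. The sum $\bar e+\tau$ is exactly the bound on $u_1$ in Lemma 5. For $k\ge2$ we have $\bar e+k\tau\le-0.621+0.016k$, which is below the other bounds of that lemma. Finally,

$$
c_0\ge-0.1515+0.1793\,\Delta>0.002,\qquad c_4\ge0.0593-0.051\,\Delta>0.008 .
$$

*Case $\Delta=1+\delta$ with $\delta\ge0$.* Choose

$$
\bar e=-0.639-0.39\,\delta,\qquad \tau=0.009-0.069\,\delta .
$$

Lemma 4 with $J_3=\Delta$ gives $u_0\le\bar e$.

Raising $\Delta$ from 1 adds $\delta$ times an Ising energy and a staggered field term. Per site, the addition is at least

$$
\delta\Big(-\frac{4-k}8-\frac k{12}\Big)=\delta\Big(-\frac12+\frac k{24}\Big).
$$

For $k\ge1$ this is at least $\delta(-0.39-0.069k)$. Hence (10) follows from its validity at $\Delta=1$. Both $c_0$ and $c_4$ increase with $\delta$, the latter with slope $0.114$, so (11) follows as well. ∎

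### C. Long-range order near $J/V=3/4$

We use two results from the literature.

**Infrared bound** [3–5]. In the XXZ ground state with $1/2\le\Delta\le2$, for $\alpha=x,z$ and $\mathbf k\ne\mathbf Q$,

$$
\frac1N\sum_{i,j}e^{i\mathbf k\cdot(\mathbf r_i-\mathbf r_j)}\langle S_i^\alpha S_j^\alpha\rangle\le\frac C{|\mathbf k-\mathbf Q|},\tag{12}
$$

with $C$ independent of $L$ and $\Delta$.

**Néel order** (Ref. [6], in the form of Corollary 1.3 of Ref. [7]). Take a translation-invariant state on $\mathbb Z^2$ that minimizes the energy density of the spin-1/2 Heisenberg antiferromagnet. Average it over spin rotations, the symmetries of the square and time reversal. Then the positive measure with Fourier coefficients $\langle S_0^xS_j^x\rangle$ gives weight at least $0.00076$ to the point $\mathbf Q$.

We also need a known comparison between spin components [14]:

$$
(-1)^{i-j}\big\langle S_i^xS_j^x-S_i^zS_j^z\big\rangle\ge0\qquad(0\le\Delta\le1).\tag{13}
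$$

To see it, rotate the odd sublattice by $\pi$ about $y$ and work in the $S^y$ basis. Both $S_i^xS_j^x+\Delta S_i^zS_j^z$ and $S_i^xS_j^x-S_i^zS_j^z$ then have nonnegative matrix elements, and hence so does $e^{-\beta K}$. Exchanging the roles of $x$ and $z$ shows that (13) is reversed for $\Delta\ge1$.

*Proof of Theorem 1(b).* By part (a) and Eq. (6), the first claim follows if $m_x^2\ge0.00075$ for all large $L$ and all $\Delta\le1$ close to 1. Suppose this fails. Then there are $L_n\to\infty$ and $\Delta_n\to1$, with $\Delta_n\le1$, whose ground states have $m_x^2<0.00075$.

Along a subsequence these states converge on local observables to a translation-invariant state $\omega$. The ground energy per site is Lipschitz in $\Delta$, uniformly in $L$. Therefore $\omega$ minimizes the Heisenberg energy density.

For an $R\times R$ box, define

$$
B_R^\alpha=\frac1{R^4}\sum_{i,j\in\text{box}}(-1)^{i-j}\,\omega(S_i^\alpha S_j^\alpha),\qquad
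f_R(\mathbf k)=\Big|\frac1{R^2}\sum_{j\in\text{box}}e^{i\mathbf k\cdot\mathbf r_j}\Big|^2 .
$$

We have $0\le f_R\le1$ and $f_R(0)=1$. Applying the Néel theorem to the symmetry average of $\omega$ gives

$$
\tfrac13\big(B_R^x+B_R^y+B_R^z\big)\ge0.00076 .
$$

Rotation symmetry about $z$ and (13) give $B_R^x=B_R^y\ge B_R^z$. Thus $B_R^x\ge0.00076$ for every $R$.

On each torus, write the same box average as a sum over momenta. The term $\mathbf k=\mathbf Q$ is $m_x^2$, and (12) bounds the rest. Passing to the limit gives

$$
B_R^x\le0.00075+C\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\,\frac{f_R(\mathbf k)}{|\mathbf k|}.
$$

The integral tends to zero as $R\to\infty$, by dominated convergence. This contradicts the lower bound on $B_R^x$.

For $\Delta\ge1$, the same argument with $z$ in place of $x$ gives $m_z^2\ge0.00075$. Equation (6) then yields the second claim. ∎

At $J/V=3/4$ the ground state has both orders. This reflects the SU(2) symmetry of that single point, and we do not claim a supersolid phase.

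### D. Insulator for $J/V\ge3$

*Proof of Theorem 1(c).* Now $\Delta\le1/4$. Following Anderson [15], split the XXZ Hamiltonian into $N/2$ stars, each made of an even site and its four neighbors. A star has ground energy $-\sqrt6/2$ at $\Delta=0$ and $-3/2$ at $\Delta=1$. By concavity,

$$
u_0\ge-\frac{\sqrt6}4(1-\Delta)-\frac34\Delta>-0.647,
$$

while $e_F<-0.652$.

For $k\ge1$, Lemma 5 gives $u_k\ge-0.63$, while $e_F+k\Delta/72<-0.638$. Equation (9) therefore implies

$$
E-Ne_F\ge\sum_{\text{mobile}}\Big(u_k-e_F-\frac{k\Delta}{72}\Big)\ge0.005\,N_0 .
$$

By Lemma 1, every pattern other than the all-doublon one lies strictly higher. ∎

### E. The cut $J/V=0.8$

This cut, where $\Delta=15/16$, was studied in detail in Ref. [1]. By Theorem 1(a), the ground state at $\mu/V=9.2$ contains no doublon at all. It is the XXZ ground state with $\rho=3/2$, in every even volume.

Using this state as a trial state at other $\mu$, Eq. (3) and $u_0\le\bar e$ give

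$$
\frac{E_{\rm gs}(H)}N\le3.24\,V-\tfrac32\mu .\tag{14}
$$

The four insulators reported on this cut are exact eigenstates, with the following energies per site.

| State | Energy per site |
|---|---|
| $(0,2)$ | $-\mu$ |
| $(2,2)$ | $8V-2\mu$ |
| $(2,3)$ | $16.8V-2.5\mu$ |
| $(3,3)$ | $27.6V-3\mu$ |

The bound (14) is strictly below all four for

$$
6.5\le\mu/V\le9.5 .
$$

None of them is the ground state in this window, so the published sequence of phases must be amended there. The window contains the stiffness signal near $\mu/V=9$ noted in Ref. [1].

## V. TSF on the cubic lattice

**Theorem 2.** *Consider the cubic lattice with $t=U=0$, $W=12J$ and $\mu=4J+9V$. For every $V\ge0$, the ground state is unique and is the XXZ ground state, with $\rho=3/2$. It has $\liminf_{L\to\infty}P_t>0$ for every $J/V\ge3/4$, including $V=0$.*

*Proof.* For a pattern without singlons, apply Lemma 2 with $h=0$. Take $(g,q)=(1,0)$ on all bonds of a mobile site and $(g,q)=(0,1/6)$ on all bonds of a doublon. Reflected doublon data give alternating charges $\pm1/6$, with energy $-\Delta/12$ per site. Hence

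$$
E\ge N_0u_0+N_2\Big(-\frac23-\frac\Delta{12}\Big).
$$

Lemma 4 with $z=6$ and $\sin\theta=1/10$ gives $u_0\le-0.78$ for $\Delta\le1$, and $u_0\le-0.71\Delta-0.14$ for $\Delta\ge1$. In both cases $-\frac23-\frac\Delta{12}-u_0\ge0.03$. By Lemma 1,

$$
E-Nu_0\ge0.03\,\big(N_2+\tfrac12N_1\big).
$$

The ground state is therefore the XXZ ground state. Kubo and Kishi [5] proved that on the cubic lattice this state has $\liminf m_x^2>0$ for $0\le\Delta\le1$. Equation (6) completes the proof. ∎

## VI. Discussion and conclusions

We have proved trimer off-diagonal long-range order at the photoassociation ratio $W/J=12$, with no atom or pair condensate, on the square and cubic lattices. On the square lattice it occurs where the best product state is an insulator. Zero-point motion of the trimers reverses the MF ordering of the energies. The repulsion $V$ is essential, because the insulator is the exact ground state on the same line when $V\le J/3$.

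The choice $U=0$, $W=12J$ can be relaxed. At $\mu=U+W/3+3zV/2$, the parameters $U$ and $W$ enter (4) only through the singlon and doublon energies, $-(U+W/3)/12J$ and $-(U+2W/3)/12J$. Raising these energies only strengthens the exclusion of frozen sites. Theorems 1(a), 1(b) and 2 therefore hold whenever $U+W/3\le4J$ and $U+2W/3\le8J$.

The results have the following limits.

- Long-range order is proved at $t=0$ and on the half-filling line only.
- The number $\epsilon$ is not explicit. At $J/V=0.8$ we prove the reduction to the XXZ model, but superfluidity of that model at $\Delta=15/16$ rests on earlier simulations [16].
- Theorem 1(b) relies on the recent preprints [6,7]. No other statement depends on them.
- The triangular lattice lacks the reflections used here, so its trimer supersolid is not addressed.

For experiments and simulations, the results point to a new target on the square lattice: $J/V$ slightly above $3/4$ and $\mu=4J+6V$.
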